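\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IP}{\mathcal{IP}}
\newcommand{\QS}{\mathcal{Q}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Edge-labeled posets and Cauchy products]{Edge-labeled posets and Cauchy products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06A07, 16T30, 05E05}
\keywords{edge-labeled poset, Hopf algebra, quasi-symmetric function, Cauchy product}

\begin{abstract}
Bergeron and Sottile proved that counting the maximal chains of an
edge-labeled poset by their descents gives a Hopf morphism to the
quasi-symmetric functions.
We give a short, self-contained proof.
The generating function is an entry of an ordered product of matrices
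$(1-xU)^{-1}$, one for each variable and each label.
Cutting this product in two gives the coproduct formula, and splitting each
factor as a Kronecker product gives multiplicativity.
\end{abstract}

\maketitle

The incidence Hopf algebras of Joni and Rota~\cite{JR} and of
Schmitt~\cite{Schmitt} record how posets multiply and how they break into
intervals.
Ehrenborg~\cite{Eh} found that the flag $f$-vector defines a morphism from
such an algebra to the Hopf algebra of quasi-symmetric functions.
Bergeron and Sottile~\cite[Theorem~3]{BS} proved the corresponding theorem for
edge-labeled posets, using a function $F_P$ that counts maximal chains by
descents.

Their theorem was later placed in two general frameworks: the Pieri operators
of Bergeron, Mykytiuk, Sottile, and van Willigenburg~\cite{BMSW}, and the
universal property of quasi-symmetric functions due to Aguiar, Bergeron, and
Sottile~\cite{ABS}.
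Both rest on duality with the non-commutative symmetric functions.
To apply either one, it remains to compare the increasing chains of a product
$P\times Q$ with those of its factors.

We prove the theorem without this duality, the universal property, or any
shuffling or merging of chains.
We write $F_P$ as a matrix entry of the non-commutative Cauchy product of
Fomin and Stanley~\cite{FS} and Fomin and Greene~\cite{FG}.
Each factor of that product sees a single label.
A label of $P\times Q$ comes from only one of $P$ and $Q$, and so
multiplicativity reduces to the identity
$$
(1-xU)(1-xV)\ =\ 1-x(U+V)\qquad\text{when } UV=0 .
$$
The same identity shows that the incidence Hopf algebra is well defined.
Neither the theorem nor the Cauchy product is new; the contribution is this
reduction.
The proof is contained in Sections 1--3, and Section 4 compares it with the
earlier ones.\bigskip

\noindent{\bf 1. Edge-labeled posets. }
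All posets are finite and graded, with least element $\hat0$, greatest element
$\hat1$, and rank $\rk(P)$.
Such a poset is {\em edge-labeled} if each cover $u\lessdot v$ carries an
integer.
Its intervals $[u,v]$ inherit these labels.
In a product $P\times Q$, a cover changes one coordinate, and it takes its
label from the cover in that coordinate.

Reading the labels of a maximal chain from bottom to top gives its {\em word}.
Call a word {\em increasing} if $w_1\le w_2\le\cdots\le w_n$; the empty word
is increasing.
Given a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$ of $\rk(P)$, let
$f_\alpha(P)$ count the maximal chains whose word is a concatenation of
increasing words of lengths $\alpha_1,\ldots,\alpha_k$.
These are the chains whose descents $w_j>w_{j+1}$ occur only at positions $j$
that are partial sums of $\alpha$, so this agrees with the definition
in~\cite{BS}.

For $a\in\mathbb Z$, let $U_a=U_a(P)$ be the matrix, with rows and columns
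indexed by $P$, whose $(u,v)$ entry is $1$ if $u\lessdot v$ is a cover labeled
$a$, and is $0$ otherwise.
Each $U_a$ is nilpotent, and only finitely many are nonzero.
For a word $w$, put $U_w:=U_{w_1}\cdots U_{w_n}$.
Its $(u,v)$ entry is the number of maximal chains of $[u,v]$ with word $w$,
and is $0$ if $u\not\le v$.\bigskip

\noindent{\bf 2. Quasi-symmetric functions. }
The graded Hopf algebra $\QS$ of quasi-symmetric functions~\cite{Ges,MR} is
the ring of power series having the $\mathbb Z$-basis and coproduct
$$
M_\alpha\ =\ \sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k},
\qquad\quad
\Delta M_\alpha\ =\ \sum_{\beta\gamma=\alpha}M_\beta\otimes M_\gamma .
$$
Here $\beta\gamma$ is the concatenation of two possibly empty compositions.
The counit takes the constant term.

Let $X=(x_1,\ldots,x_m)$ and $Y$ be disjoint finite lists of variables.
For $F\in\QS$, write $F(X)$ for its value on $X$, with the remaining variables
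set to $0$, and $F(X,Y)$ for its value on $X$ followed by $Y$.
Evaluate $G\otimes H\in\QS\otimes\QS$ as $G(X)H(Y)$.
Elements of $\QS$ and of $\QS\otimes\QS$ are determined by their values on all
such lists, as distinct basis elements share no monomials and each is nonzero
on long enough lists.
Since $M_\alpha(X,Y)=\sum_{\beta\gamma=\alpha}M_\beta(X)M_\gamma(Y)$,
\begin{equation}\label{eq:double}
\Delta F\ \text{ evaluates to }\ F(X,Y).
\end{equation}

The function of Bergeron and Sottile is
$$
F_P\ :=\ \sum_\alpha f_\alpha(P)\,M_\alpha ,
$$
summed over the compositions of $\rk(P)$.
We set $F_{[u,v]}:=0$ when $u\not\le v$.
The {\em Cauchy product} of $P$ is the matrix
$$
\Omega_P(X)\ :=\ \prod_{i=1}^m\ \prod_{a\in\mathbb Z}\ (1-x_iU_a)^{-1},
$$
where both products are taken from left to right in increasing order of the
index.
All but finitely many factors are the identity.
The following expansion is standard; compare~\cite[Section~2]{BF}.

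\begin{lem}\label{lem:entry}
The $(u,v)$ entry of\/ $\Omega_P(X)$ is $F_{[u,v]}(X)$.
\end{lem}

\begin{proof}
Expanding the geometric series, the inner product is
$\sum x_i^{|w|}U_w$, summed over all increasing words $w$, where $|w|$ is the
length.
Hence the coefficient of $x_1^{c_1}\cdots x_m^{c_m}$ in $\Omega_P(X)$ is the
sum of $U_w$ over the concatenations $w$ of increasing words of lengths
$c_1,\ldots,c_m$.
The $(u,v)$ entry of this sum counts the maximal chains of $[u,v]$ having such
a word.
By definition, that number is the coefficient of $x_1^{c_1}\cdots x_m^{c_m}$
in $F_{[u,v]}$.
\end{proof}

Write $A\boxtimes B$ for the Kronecker product of matrices indexed by $P$ and
by $Q$.
Its entry in row $(p,q)$ and column $(p',q')$ is $A_{p,p'}B_{q,q'}$.
For matrices over a commutative ring,
$(A\boxtimes B)(C\boxtimes D)=AC\boxtimes BD$.

\begin{prop}\label{prop:split}
Let $P$ and $Q$ be edge-labeled posets with no label in common.
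Then $\Omega_{P\times Q}(X)=\Omega_P(X)\boxtimes\Omega_Q(X)$.
\end{prop}

\begin{proof}
Fix $a$, and put $U=U_a(P)$ and $V=U_a(Q)$.
By the definition of the labels on a product,
$U_a(P\times Q)=U\boxtimes1+1\boxtimes V$.
At least one of $U$ and $V$ is zero, so $U\boxtimes V=0$ and
\begin{equation}\label{eq:key}
1-x_iU_a(P\times Q)\ =\ (1-x_iU)\boxtimes(1-x_iV).
\end{equation}
Invert both sides, and multiply over all $i$ and $a$ in order.
\end{proof}
\medskip

\noindent{\bf 3. Incidence Hopf algebras. }
We use two elementary facts about bialgebras over $\mathbb Z$, for which
see~\cite[Section~1.4]{GR}.
A graded bialgebra whose degree $0$ part is $\mathbb Z\cdot1$ has a unique
antipode, and a bialgebra morphism between Hopf algebras commutes with their
antipodes.

As in~\cite{BS}, a {\em label-equivalence} $P\to P'$ is a poset isomorphism
under which corresponding intervals have the same numbers $f_\alpha$.
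By Lemma~\ref{lem:entry}, this says that it identifies $\Omega_P(X)$ with
$\Omega_{P'}(X)$ for every $X$.
Adding a constant to all labels gives a label-equivalence, so any finite list
of equivalence classes has representatives with pairwise disjoint label sets.
The {\em product} of two classes is the class of $P\times Q$, for
representatives $P$ and $Q$ with no label in common.
By Proposition~\ref{prop:split}, a product of two label-equivalences between
such pairs is again a label-equivalence.
Thus the product of classes does not depend on the representatives.

Let $\mathcal P$ be a nonempty class of edge-labeled posets that is closed, up
to label-equivalence, under subintervals and under this product.
Let $\IP$ be the free abelian group on its equivalence classes, graded by
rank.
Give it the product above, the projection to degree $0$ as counit, and the
coproduct
$$
\Delta P\ =\ \sum_{z\in P}\,[\hat0,z]\otimes[z,\hat1].
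$$
This is well defined because label-equivalences restrict to intervals.

The Hopf algebra axioms hold for the same reasons as for unlabeled posets.
The usual isomorphisms expressing commutativity, associativity, and the unit
property of the one-point poset all preserve labels.
So does the equality $[(p,q),(p',q')]=[p,p']\times[q,q']$, which makes
$\Delta$ multiplicative.
Both iterates of $\Delta$ send $P$ to
$\sum_{y\le z}[\hat0,y]\otimes[y,z]\otimes[z,\hat1]$, and the terms $z=\hat0$
and $z=\hat1$ of $\Delta P$ give the counit axioms.
Ranks add, and the one-point poset spans degree $0$.
Hence $\IP$ is a commutative graded Hopf algebra.

We now prove the theorem of Bergeron and Sottile.

\begin{thm}\label{thm:main}
For every such class $\mathcal P$, the linear map $\Phi\colon\IP\to\QS$ with
$\Phi(P)=F_P$ is a morphism of graded Hopf algebras.
\end{thm}

\begin{proof}
The function $F_P$ depends only on the class of $P$, is homogeneous of degree
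$\rk(P)$, and equals $1$ for the one-point poset.
So $\Phi$ is well defined and respects the grading, unit, and counit.

By Proposition~\ref{prop:split} for the first identity, and by the definition
of $\Omega_P$ for the second,
$$
\Omega_{P\times Q}(X)\ =\ \Omega_P(X)\boxtimes\Omega_Q(X),
\qquad
\Omega_P(X,Y)\ =\ \Omega_P(X)\,\Omega_P(Y),
$$
where $P$ and $Q$ have no label in common.
By Lemma~\ref{lem:entry}, the $(\hat0,\hat1)$ entries of these identities are
$$
F_{P\times Q}(X)\ =\ F_P(X)F_Q(X),
\qquad
F_P(X,Y)\ =\ \sum_{z\in P}F_{[\hat0,z]}(X)\,F_{[z,\hat1]}(Y).
$$
The first says that $\Phi$ respects products.
By~\eqref{eq:double}, the second says that it respects coproducts.
Being a bialgebra morphism, $\Phi$ also commutes with the antipodes.
\end{proof}

\begin{ex}
If $P$ has a single edge, then
$$
\Omega_P(X)\ =\ \begin{pmatrix}1&x_1+\cdots+x_m\\0&1\end{pmatrix}.
$$
A product of two such posets with different labels therefore has function
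$M_1^2$.
If the labels agree, then~\eqref{eq:key} fails by the term
$x_i^2\,U\boxtimes V$, and the function is $2M_2+2M_{11}=M_1^2+M_2$.
So the label sets cannot be allowed to overlap.
\end{ex}
\medskip

\noindent{\bf 4. Earlier proofs. }
The proof in~\cite{BS} has three separate combinatorial inputs.
A convolution formula for $f_\alpha(P\times Q)$, quoted
from~\cite[Lemma~3.9]{BSskew}, makes the product of $\IP$ well defined.
Multiplicativity of $F_P$ is obtained from Stanley's proof
of~\cite[Theorem~3.4]{St}.
The coproduct formula comes from another identity for the $f_\alpha$ and a
resummation.
Here~\eqref{eq:key} replaces the first two inputs, and matrix multiplication
replaces the third.

The closest earlier work is~\cite[Sections 2 and 6]{BMSW}.
There $F_P$ is a matrix coefficient of an action of the non-commutative
symmetric functions, and its relation to the Cauchy product of~\cite{FG} is
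pointed out.
Our coproduct step is the generating function form of theirs.
In their Hopf morphism theorem, the action on $P\times Q$ is defined through
the coproduct of the non-commutative symmetric functions.
To recover Theorem~\ref{thm:main}, one must also check that this action agrees
with the one given by the labels of $P\times Q$.

The universal property~\cite[Theorem~4.1]{ABS} gives the shortest deduction
from a quoted result.
One shows, by merging chains, that the number of increasing maximal chains is
a character of $\IP$.
The universal property then supplies a Hopf morphism, whose coefficients one
identifies with the $f_\alpha$.
That last identification is essentially Lemma~\ref{lem:entry}.
The merging argument and the whole proof of the universal property are
replaced here by~\eqref{eq:key} and the reading of two matrix entries.

The rule $(A\boxtimes B)(C\boxtimes D)=AC\boxtimes BD$ is the algebraic form
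of a familiar idea: a multichain in $P\times Q$ is a pair of multichains.
That idea is used to prove multiplicativity in~\cite{Eh}
and~\cite[Section~12]{ER1}, with one step of the multichain for each variable.
Taking one step for each variable {\em and each label} leaves nothing to
merge, since in each step only one of the two coordinates can move.
For an extension of Theorem~\ref{thm:main} to labeled acyclic digraphs, see
Ehrenborg and Readdy~\cite{ER2}.

\begin{rem}
The Cauchy product also computes the antipode $S$.
By Theorem~\ref{thm:main} and the antipode axiom, the matrix with entries
$S(F_{[u,v]})(X)$ is the inverse of $\Omega_P(X)$.
This inverse is the product of the factors $1-x_iU_a$ in the reverse order.
Hence, with $n=\rk(P)$,
$$
S(F_P)\ =\ (-1)^n\sum_{\rho}\ \sum x_{i_1}\cdots x_{i_n},
$$
where $\rho$ runs over the maximal chains of $P$, and the inner sum is over
$i_1\ge\cdots\ge i_n$ with $i_j>i_{j+1}$ whenever $j$ is not a descent of the
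word of $\rho$.
When $P$ is a chain, this is the known formula for the antipode of a
fundamental quasi-symmetric function~\cite{Eh,MR}.
\end{rem}

\end{document}
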